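\documentclass[twoside]{IEEEtran}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{Preparata codes as ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Preparata codes of length $n=4^m-1$ minimize every
completely monotonic energy of range at most $m+2$ among all binary codes of
their length and size. They are also the unique minimizers of the probability
of undetected error when the crossover probability is at most a constant
times $(\log n)/n$. For completely monotonic potentials of arbitrary range,
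they are optimal to within a factor of $1+O(n^{-2})$. The same results hold
for the extended codes. We show that Delsarte's linear program cannot prove
the exact results for the codes of length $n$ when $n$ is large. Our method
is to pass from a code to its holes, which satisfy a congruence modulo $3$,
and to compare the holes with a Hamming code. Exact universal optimality of
the Preparata codes remains open.
\end{abstract}

\begin{IEEEkeywords}
Error correction codes, Preparata codes, potential energy, undetected error.
\end{IEEEkeywords}

\section{Introduction} \label{sec:intro}

The Hamming and Golay codes solve more optimization problems than they were
designed for. If their codewords are regarded as particles that repel each
other, then these codes are ground states for a wide class of force laws.
This was proved by Ashikhmin and Barg \cite{AB99} in the language of binomial
moments, and it was developed into a theory of energy minimization by Cohn
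and Zhao \cite{CZ14}. In this paper we study a classical family that lies
outside the reach of their method, the Preparata codes.

For a code $\C \subseteq \FF_2^n$ and a function
$f \colon \{1,\dots,n\} \to \RR$, set
\[
E_f(\C) = \frac{1}{|\C|} \sum_{\substack{x,z \in \C \\ x \ne z}} f(|x-z|),
\]
where $|x-z|$ is the Hamming distance. The potential $f$ is \emph{completely
monotonic} if $(-1)^k \Delta^k f \ge 0$ wherever this is defined, for all
$k \ge 0$; here $\Delta f(i) = f(i+1)-f(i)$. We say that $f$ has \emph{range
at most $k$} if $f(i)=0$ for $i>k$. A code is a \emph{ground state} for $f$
if no code of the same length and size has lower energy. It is
\emph{universally optimal} if it is a ground state for all completely
monotonic $f$.

Throughout the paper, $m \ge 2$ is an integer and
\[
n = 4^m-1, \qquad N = \frac{2^{n+1}}{(n+1)^2}.
\]

\begin{definition}
A \emph{Preparata code} is any binary code of length $n$ and size $N$ with
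minimal distance at least $5$. An \emph{extended Preparata code} is any
binary code of length $n+1$ and size $N$ with minimal distance at least $6$.
\end{definition}

Such codes exist for every $m$ \cite{P68}. They meet the Johnson bound
\cite{J62,GS72}, so no larger code corrects two errors. When $m=2$ they are
the Nordstrom-Robinson code and its punctured version, whose universal
optimality is known \cite{AB99,CZ14}. For larger $m$, we know of no earlier
exact result on their energy beyond the observation that it vanishes for
potentials of range less than the minimal distance. Our main theorem gives
such a result for potentials whose range grows with the block length.

\begin{theorem} \label{thm:range}
Let $f$ be completely monotonic. If $f$ has range at most $m+2$, then every
Preparata code is a ground state for $f$, and there are no other ground
states of length $n$ and size $N$ provided $f(4)>0$. The same holds for
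extended Preparata codes, with range at most $m+3$ and the proviso $f(5)>0$.
\end{theorem}

The competing codes are arbitrary: they need not be linear, have even
weights, or correct any errors.

The proof also applies to rapidly decaying potentials of full range.

\begin{theorem} \label{thm:exp}
Let $f(i)=\gamma^i$ with $0<\gamma \le m/(5n+m)$. The ground states of size
$N$ for $f$ are exactly the Preparata codes in length $n$, and exactly the
extended Preparata codes in length $n+1$.
\end{theorem}

On a binary symmetric channel with crossover probability $p$, a code of
length $n$ has undetected error probability $(1-p)^n E_f(\C)$, where
$\gamma=p/(1-p)$. Thus, Preparata codes and their extensions are the unique
best codes of their size for error detection whenever
$0<p \le m/(5n+2m)$. Note that the expected number of errors in a block may
tend to infinity in this range.

For the remaining potentials, we determine the minimal energy up to a small
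relative error.

\begin{theorem} \label{thm:all}
Let $m$ be sufficiently large, let $\PP$ be a Preparata code or an extended
Preparata code, and let $\C$ be any code of the same length and size. Then
\[
E_f(\C) \ge \left(1-\frac{100}{n^2}\right) E_f(\PP)
\]
for every completely monotonic $f$.
\end{theorem}

We have not been able to remove the error term, so we stop short of proving
that Preparata codes are universally optimal.

The energy bounds in \cite{AB99,CZ14,BDHSS17} come from Delsarte's linear
program \cite{D73}, supplemented in \cite{CZ14} by the inequalities of
Ashikhmin and Simonis \cite{AS98} to handle the removal of one codeword. We
show in Section~\ref{sec:LP} that for large $m$, the linear programming bound
in length $n$ is strictly less than the true minimum in
Theorem~\ref{thm:exp}, and also in Theorem~\ref{thm:range} whenever $f(5)>0$.
The closest work we know that goes beyond this bound is that of Cohn, de
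Laat, and Leijenhorst \cite{CLL24} on Kerdock codes, the formal duals of the
extended Preparata codes. Using exact semidefinite programming, they prove
that the Kerdock codes of lengths $64$, $256$, and $1024$ have optimal size,
and that the Kerdock spherical code in $\RR^{16}$ is universally optimal.
Our arguments are arithmetic, require no computation, and treat all lengths
at once.

The idea is to transfer the problem from the particles to the holes between
them. The points that are not at distance $1$ or $2$ from a word of a
Preparata code form a perfect single-error-correcting code, as Zaitsev,
Zinoviev, and Semakov discovered \cite{ZZS73}. Hermite interpolation, used as
by Yudin \cite{Y92} and Cohn and Kumar \cite{CK07}, bounds the energy of any
code in terms of an energy of its holes. Perfect codes are universally
optimal, so this would finish the proof if the holes always formed a set.
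However, a competing code may cover some points several times. These points
act as negative charges, which attract the holes and can lower their energy.

We control the negative charges with two facts. The first is that
$t(t-1)\ge0$ for every integer $t$, an inequality familiar from the theory of
orthogonal arrays \cite{BB52} and from the study of number fluctuations in
statistical mechanics \cite{Y61}. The second is the congruence modulo $3$
that underlies the Johnson bound. The key new step is
Proposition~\ref{prop:stability}, which uses the congruence to show that few
holes can crowd around the negative charges.

\section{Energy and subcubes} \label{sec:subcubes}

We use the following abbreviations:
\[
r=2^m, \qquad \rho=\frac{N}{2^n}=\frac{2}{(n+1)^2}, \qquad
\eta=\frac{1}{n+1},
\]
\[
c=\frac{n-1}{2}, \qquad a=c-\frac r2, \qquad b=c+\frac r2.
\]
Note that $r^2=n+1$, that $a$, $b$, and $c$ are odd integers, and that $3$
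divides $n$.

For functions $u,v \colon \FF_2^n \to \RR$, let $\EE u$ be the mean of $u$
and let $\ip{u}{v}=\EE(uv)$. Write $\widehat u(\xi)=\ip{u}{\chi_\xi}$, where
$\chi_\xi(x)=(-1)^{\xi\cdot x}$. The operators
\[
(D_i u)(x) = \sum_{|x-z|=i} u(z)
\]
satisfy $D_i\chi_\xi=K_i(|\xi|)\chi_\xi$, where $K_i$ is the $i$-th
Krawtchouk polynomial \cite[Ch.~5]{MS77}. It is convenient to express
eigenvalues in terms of $y=n-|\xi|$. Then $D_0+D_1$ has eigenvalue $2(y-c)$,
while $D_1+D_2$ has eigenvalue
\[
L(y) = 2(y-a)(y-b).
\]

The \emph{transform} of $f\colon\{0,\dots,n\}\to\RR$ is the function
$\Phi(y)=\sum_i f(i)K_i(n-y)$. It satisfies
\[
Q_\Phi(u) := \sum_{\xi} \widehat u(\xi)^2\, \Phi(n-|\xi|)
= \sum_{i=0}^n f(i) \ip{u}{D_i u}.
\]

To deal with extended codes, we must allow several particles to occupy the
same site. A \emph{configuration} is a function $u$ from $\FF_2^n$ to the
nonnegative integers with $\sum_x u(x)=N$. Its energy is
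\begin{equation} \label{eq:energy}
E_f(u) = \frac{Q_\Phi(u)}{\rho} - f(0).
\end{equation}
This is $1/N$ times the sum of $f$ over ordered pairs of distinct particles,
and it equals $E_f(\C)$ when $u$ is the indicator function $1_\C$ of a code.

For $0\le k\le n$, let
\[
\psi_k(i) = \binom{n-i}{n-k}\Big/\binom nk = \binom ki \Big/ \binom ni
\]
be the probability that a random set of $k$ coordinates contains $i$ given
ones. By \cite[Lemma~4]{CZ14}, the completely monotonic functions on
$\{1,\dots,n\}$ are the nonnegative combinations of $\psi_1,\dots,\psi_n$.
Because $\psi_k(i)>0$ exactly when $i\le k$, the range of such a combination
is the largest $k$ that occurs in it.

A \emph{random $k$-subcube} $S$ is obtained from a uniformly random point by
allowing a uniformly random set of $k$ coordinates to vary. We write
$u(S)=\sum_{x\in S}u(x)$.

\begin{lemma} \label{lem:subcube}
The transform of $\psi_k$ is
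\[
\varphi_k(y) = 2^k \binom yk\Big/\binom nk
= \prod_{i=0}^{k-1}\frac{2(y-i)}{n-i},
\]
and $Q_{\varphi_k}(u)=2^{-k}\,\EE[u(S)^2]$ for a random $k$-subcube $S$.
\end{lemma}

\begin{proof}
The sum of $\chi_\xi$ over the vectors supported in a $k$-set $J$ is $2^k$ if
$J$ misses the support of $\xi$, and $0$ otherwise. Averaging over $J$ proves
the first assertion. The second holds because two points $x$ and $z$ both lie
in $S$ with probability $2^{k-n}\psi_k(|x-z|)$.
\end{proof}

For an integer-valued function $h$, it follows that
\begin{equation} \label{eq:Z}
\begin{split}
Z_k(h) &:= Q_{\varphi_k}(h)-\EE h\\
&= 2^{-k}\,\EE\big[h(S)(h(S)-1)\big] \ge 0.
\end{split}
\end{equation}

If $H$ is a perfect single-error-correcting code, then $(D_0+D_1)1_H=1$.
Hence $1_H$ has mean $\eta$, and its other Fourier coefficients vanish unless
$y=c$. Therefore $Z_k(1_H)$ equals
\[
z_k := 2^k\eta^2+\eta(1-\eta)\varphi_k(c)-\eta.
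\]
We have $z_0=z_1=z_2=0$, since $H$ has minimal distance $3$. In general
$0\le\varphi_k(c)\le1$ by the product formula, and so
\begin{equation} \label{eq:zbound}
0\le z_k\le 2^k\eta^2.
\end{equation}

The next lemma is the linear programming proof that Hamming codes are
universally optimal \cite{AB99,CZ14}, with its dependence on the density made
explicit.

\begin{lemma} \label{lem:hamming}
If $H\subseteq\FF_2^n$ has density $t=\EE 1_H$, then
\[
Z_k(1_H) \ge z_k - 2^{k+1}\eta\max(\eta-t,0).
\]
\end{lemma}

\begin{proof}
On $\{0,\dots,n\}$, the function $\varphi_k$ is nonnegative, nondecreasing,
and convex. Let $\ell(y)=\varphi_k(c)+\sigma(y-c)$ agree with it at $c$ and
$c+1$. Then $\sigma\ge0$ and $\ell\le\varphi_k$ on $\{0,\dots,n\}$, and
$\alpha=2^k-\ell(n)$ lies in $[0,2^k]$. Keeping only the term $\xi=0$ of
$Q_{\varphi_k-\ell}$, and using $\ip{1_H}{D_1 1_H}\ge0$, we obtain
\[
Z_k(1_H) \ge G(t) := \alpha t^2+\big(\varphi_k(c)+\sigma/2-1\big)t.
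\]
Equality holds for a perfect code, so $G(\eta)=z_k$. Thus
$G'(\eta)=\alpha\eta+z_k/\eta$, which lies in $[0,2^{k+1}\eta]$ by
\eqref{eq:zbound}. The lemma follows because $G$ is convex.
\end{proof}

\section{Holes} \label{sec:holes}

\begin{definition}
The \emph{hole function} of a configuration $u$ is
\[
h = 1-(D_1+D_2)u.
\]
We write $h_-=\max(-h,0)$, and we call $\beta=\EE h_-$ the \emph{overlap} of
$u$.
\end{definition}

\begin{lemma} \label{lem:holes}
The hole function is integer-valued, at most $1$, and has mean $\eta$. At
every point,
\begin{equation} \label{eq:mod3}
(D_0+D_1)h \equiv 1 \pmod 3.
\end{equation}
The overlap vanishes if and only if $u$ is the indicator function of a
Preparata code, and in that case $h$ is the indicator function of a perfect
code.
\end{lemma}

\begin{proof}
The mean is $1-\rho\, n(n+1)/2=\eta$. The identities $D_1^2=nD_0+2D_2$ and
$D_1D_2=(n-1)D_1+3D_3$ give
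\[
(D_0+D_1)(D_1+D_2) = n(D_0+D_1)+3(D_2+D_3),
\]
which implies \eqref{eq:mod3} because $3$ divides $n$.

Now $\beta=0$ says that no point is at distance $1$ or $2$ from two different
particles. Equivalently, all distances between particles are at least $5$. In
that case $h$ takes only the values $0$ and $1$. Then $(D_0+D_1)h$ is at least
$1$ everywhere by \eqref{eq:mod3}, and it has mean $1$, so it is identically
$1$.
\end{proof}

From now on, $u_0$ denotes the indicator function of a Preparata code. Its
distance distribution $A_i=\ip{u_0}{D_iu_0}/\rho$ is given by
\begin{equation} \label{eq:AB}
A_i = \rho\sum_{y=0}^n B_y K_i(n-y),
\end{equation}
where $B_y=\rho^{-2}\sum_{|\xi|=n-y}\widehat u_0(\xi)^2$. The values of $B_y$
are classical \cite[Ch.~15]{MS77}, but we include the short calculation.

\begin{lemma} \label{lem:distribution}
The nonzero values of $B_y$ are $B_n=1$, $B_c=n$, and
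\[
B_a=\frac{n^2-1}{4}\Big(1-\frac1r\Big),\qquad
B_b=\frac{n^2-1}{4}\Big(1+\frac1r\Big).
\]
Furthermore, $A_i=(1+O(n^{-1/4}))\rho\binom ni$ uniformly for
$5\le i\le n-5$.
\end{lemma}

\begin{proof}
For $\xi\ne0$, the hole function satisfies
$\widehat h(\xi)=-L(y)\widehat u_0(\xi)$. It is the indicator function of a
perfect code, so $B_y=0$ unless $y\in\{a,b,c,n\}$, and
$B_c=\eta(1-\eta)/(\rho L(c))^2=n$. The equations $A_0=1$ and $A_1=0$ then
determine $B_a$ and $B_b$.

The orthogonality relation for Krawtchouk polynomials implies
$\binom nw K_i(w)^2\le 2^n\binom ni$. For $w\in\{n-a,n-b,n-c\}$, the binomial
coefficient $\binom nw$ is at least a constant times $2^n/\sqrt n$. Since
$\rho\sum_y B_y=1$, equation \eqref{eq:AB} yields
\[
\Big|A_i-\rho\binom ni\Big| = O\Big(n^{1/4}\binom ni^{1/2}\Big).
\]
It remains to observe that $\binom ni\ge\binom n5$ in the stated range.
\end{proof}

In particular, all Preparata codes of a given length have the same energy.

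\section{Constructing auxiliary functions} \label{sec:aux}

In this section we reduce the energy of a configuration to that of its holes.

\begin{definition}
A potential $f$ with transform $\Phi$ has \emph{hole weights}
$w_0,\dots,w_n\ge0$ if
\begin{equation} \label{eq:decomp}
\Phi(y) = R(y)+L(y)^2\sum_{j=0}^n w_j\varphi_j(y)
\end{equation}
on $\{0,\dots,n\}$, where $R(y)=\sum_{i=0}^3\kappa_iK_i(n-y)$ with all
$\kappa_i\ge0$.
\end{definition}

\begin{proposition} \label{prop:transfer}
If $f$ has hole weights $w_j$, then every configuration $u$ with hole
function $h$ satisfies
\[
\rho\big(E_f(u)-E_f(u_0)\big) \ge \sum_{j=0}^n w_j\big(Z_j(h)-z_j\big).
\]
\end{proposition}

\begin{proof}
Because $u$ takes nonnegative integer values,
\[
Q_R(u)=\sum_{i=0}^3\kappa_i\ip{u}{D_iu}\ge\kappa_0\rho=Q_R(u_0).
\]
Let $F=\sum_j w_j\varphi_j$. We have $L(y)\widehat u(\xi)=-\widehat h(\xi)$
for $\xi\ne0$, while $L(n)\widehat u(0)=1-\eta$ and $\widehat h(0)=\eta$.
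Therefore
\[
\begin{split}
Q_{L^2F}(u) &= Q_F(h)+(1-2\eta)F(n)\\
&= \sum_j w_j\big(Z_j(h)+\eta\big)+(1-2\eta)F(n).
\end{split}
\]
The same formula holds for $u_0$ with $z_j$ in place of $Z_j(h)$, by
Lemma~\ref{lem:holes}. Now subtract and apply \eqref{eq:energy}.
\end{proof}

We find hole weights by interpolation. For an entire function $\Phi$, write
\[
(\partial_z\Phi)(y) = \frac{\Phi(y)-\Phi(z)}{y-z}.
\]
If $R$ is the cubic that agrees with $\Phi$ to first order at $a$ and $b$,
then
\begin{equation} \label{eq:hermite}
\Phi = R+\tfrac14 L^2\,\partial_b\partial_b\partial_a\partial_a\Phi.
\end{equation}
Suppose that $\Phi$ and its first three derivatives are nonnegative on
$[a,b]$. By Newton's formula, $R$ is then a nonnegative combination of
\[
1,\quad y-a,\quad (y-a)^2,\quad (y-a)^2(y-b).
\]
The operators $D_1+(r+1)D_0$ and $D_1+D_2$ have eigenvalues $2(y-a)$ and
$2(y-a)(y-b)$, and a product $D_iD_j$ is a nonnegative combination of
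$D_0,\dots,D_{i+j}$. Thus $R$ has the form required in \eqref{eq:decomp}, and
only the last term of \eqref{eq:hermite} needs to be examined.

\begin{lemma} \label{lem:weights-range}
For $4\le k\le a+1$, the potential $\psi_k$ has hole weights with $w_0>0$ and
$w_j=0$ for $j>k-4$. If also $k\le r$, then $w_j\le w_0\,n/(n-j)$ for
$j\le k-4$.
\end{lemma}

\begin{proof}
All derivatives of $\varphi_k$ are nonnegative on $[k-1,\infty)$, which
contains $[a,b]$. Set $g_z(i)=2(z-i)/(n-i)$. Telescoping the product in
Lemma~\ref{lem:subcube} gives
\[
\partial_z\varphi_l = \sum_{j=0}^{l-1}\frac{2}{n-j}
\Bigg(\prod_{j<i<l}g_z(i)\Bigg)\varphi_j.
\]
For $z\in\{a,b\}$ and $l\le k$, all coefficients are nonnegative. Hence
$\frac14\partial_b\partial_a\partial_a\varphi_k=\sum_{l\le k-3}\omega_l\varphi_l$
with $\omega_l\ge0$ and $\omega_{k-3}>0$. Applying $\partial_b$ once more, we
find that
\[
(n-j)w_j = 2\sum_{l>j}\omega_l\prod_{j<i<l}g_b(i).
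\]
This shows that $w_0>0$. Finally, $g_b(i)\ge1$ for $i\le r-1$, so the right
side is nonincreasing in $j$ when $k\le r$.
\end{proof}

\begin{lemma} \label{lem:weights-exp}
Let $0<\gamma<1$ and $s=\gamma/(1-\gamma)$. The potential $i\mapsto\gamma^i$
has hole weights with $w_0>0$ and $w_j\le\binom nj s^jw_0$.
\end{lemma}

\begin{proof}
The transform is $(1+\gamma)^y(1-\gamma)^{n-y}$, which is a positive multiple
of $e^{\lambda y}$ with $e^\lambda=1+2s$. Iterating the formula
\[
\frac{e^{\lambda y}-e^{\lambda z}}{y-z}
=\int_0^\lambda e^{\mu y}e^{(\lambda-\mu)z}\,d\mu
\]
shows that
$\frac14\partial_b\partial_b\partial_a\partial_a\Phi=\int_0^\lambda e^{\mu y}\,d\tau(\mu)$
for a nonzero positive measure $\tau$. By the binomial theorem,
\[
e^{\mu y}=\sum_{j=0}^n\binom nj\Big(\frac{e^\mu-1}{2}\Big)^j\varphi_j(y)
\]
on $\{0,\dots,n\}$, and $0\le(e^\mu-1)/2\le s$ for $0\le\mu\le\lambda$.
\end{proof}

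\section{Removing crowded holes} \label{sec:remove}

It remains to compare $Z_j(h)$ with $z_j$. Overlap carries an immediate cost:
because $t(t-1)\ge2|t|$ for negative integers $t$, we have
\begin{equation} \label{eq:Z0}
Z_0(h)\ge2\beta.
\end{equation}
In this section we show that it can gain very little in return on small
subcubes.

\begin{proposition} \label{prop:stability}
Let $h$ be the hole function of a configuration with overlap $\beta$. For
$1\le j\le n$,
\[
Z_j(h)\ge z_j-\varepsilon_j\beta,\quad\text{where}\quad
\varepsilon_j=4\left(\frac{4^j}{n-j+1}\right)^{2/3}.
\]
\end{proposition}

It is essential for exact optimality that the loss is proportional to
$\beta$. To obtain it, we discard holes until none of them are crowded
together. In what follows, a \emph{ball} is a Hamming ball of radius $1$, and
$P=\{x:h(x)=1\}$. Note that $h=1_P-h_-$, so $P$ has density $\eta+\beta$.

\begin{lemma} \label{lem:prune}
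For every integer $T\ge1$, there is a subset $H\subseteq P$ that meets each
ball in at most $T$ points and has density at least
\[
\eta-\frac{3(n+1)\beta}{2(T+1)}.
\]
\end{lemma}

\begin{proof}
Define the \emph{excess} of a set $H$ to be
\[
e(H)=\EE\max\big((D_0+D_1)1_H-1,\,0\big).
\]
We first bound $e(P)$. Let $v=(D_0+D_1)1_P$, which has mean $1+(n+1)\beta$.
At a point where $v=0$, the congruence \eqref{eq:mod3} says that
$(D_0+D_1)h_-\equiv2\pmod3$, and so $(D_0+D_1)h_-\ge2$. Such points therefore
have density at most $(n+1)\beta/2$. Hence
\begin{equation} \label{eq:excess}
e(P)=\EE(v-1)+\Pr(v=0)\le\tfrac32(n+1)\beta.
\end{equation}

Start with $H=P$. As long as some ball, say with center $x$, contains
distinct points $p_0,p_1,\dots,p_T$ of $H$, delete $p_0$. The ball about
$p_0$ shares with the ball about $p_i$ both $x$ and $x+p_0+p_i$, for each
$i\ge1$. Thus at least $T+1$ of its points were also covered by other balls
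centered in $H$, and the deletion lowers $e(H)$ by at least $(T+1)2^{-n}$.
Since the excess is never negative, the deleted points have density at most
$e(P)/(T+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
We will show that for every integer $T\ge0$,
\begin{equation} \label{eq:T}
Z_j(h)\ge z_j-\left(\frac{3\cdot2^j}{T+1}
+\Big(\frac{2^jT}{n-j+1}\Big)^2\right)\beta.
\end{equation}
The proposition follows by taking $T$ to be the integer part of
$((n-j+1)^2/2^j)^{1/3}$. Let $S$ be a random $j$-subcube.

For $T=0$, write $h(S)=X-U$ with $X=|P\cap S|\le2^j$ and $U=h_-(S)\ge0$. Then
\[
h(S)(h(S)-1)\ge X(X-1)-2^{j+1}U,
\]
so $Z_j(h)\ge Z_j(1_P)-2^{j+1}\beta$. Lemma~\ref{lem:hamming} gives
$Z_j(1_P)\ge z_j$, which proves \eqref{eq:T} in this case.

For $T\ge1$, take $H$ from Lemma~\ref{lem:prune}. By
Lemma~\ref{lem:hamming},
\begin{equation} \label{eq:ZH}
Z_j(1_H)\ge z_j-\frac{3\cdot2^j}{T+1}\,\beta.
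\end{equation}
Now let $X=|H\cap S|$, and let $W$ be the number of points of $S$ at which
$h$ is negative. We claim that
\begin{equation} \label{eq:pointwise}
h(S)(h(S)-1)\ge X(X-1)-WX(X-1).
\end{equation}
Indeed, if $W=0$ then $h(S)\ge X\ge0$. If $W\ge1$, then the right side is at
most $0$, while the left side is nonnegative because $h(S)$ is an integer.

The product $WX(X-1)$ counts ordered triples of distinct vertices of $S$ such
that $h$ is negative at the first and the other two are in $H$. To bound its
mean, choose a uniform point $x$ and an independent uniform sequence
$i_1,\dots,i_j$ of distinct coordinates. Label the vertices of $S$ as
\[
x_I=x+\sum_{l\in I}e_{i_l},\qquad I\subseteq\{1,\dots,j\},
\]
where $e_i$ is the $i$-th unit vector. There are at most $8^j$ triples of
labels. Fix one of them. By symmetry we may assume it consists of
$\emptyset$, $I$, and $I'$, where $I\ne\emptyset$ and $I'\not\subseteq I$.

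Choose $l\in I'\setminus I$, and condition on $x$ and on all the chosen
coordinates except $i_l$. This determines $x$ and $x_I$, while $x_{I'}$ is
uniformly distributed over $n-j+1$ neighbors of a fixed point. Hence
$x_{I'}\in H$ with conditional probability at most $\theta=T/(n-j+1)$. The
same argument shows that $x_I\in H$ with probability at most $\theta$ given
$x$. Finally, $h(x)<0$ with probability at most $\beta$. Therefore
\[
\EE\big[WX(X-1)\big]\le8^j\theta^2\beta.
\]
Averaging \eqref{eq:pointwise} gives $Z_j(h)\ge Z_j(1_H)-4^j\theta^2\beta$,
and combining this with \eqref{eq:ZH} proves \eqref{eq:T}.
\end{proof}

Integrality alone would not suffice here. Let $\C$ be a subcode of a
Preparata code with $N/2$ words, all of the same parity, and set
$g=(D_1-2D_0)1_\C$. This function is integer-valued and at most $1$, its mean
is asymptotic to $\eta$, and $\EE g_-=2\eta^2$. Its sum over every
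$3$-subcube is $0$ or $1$, so $Z_3(g)=0$, whereas $z_3\sim\eta^2$. Thus, its
negative values gain a constant fraction of $\EE g_-$. The congruence
\eqref{eq:mod3} is what rules out such examples.

\section{Proofs of optimality} \label{sec:proofs}

Combining Propositions~\ref{prop:transfer} and~\ref{prop:stability} with
\eqref{eq:Z}, \eqref{eq:Z0}, and $z_0=z_1=z_2=0$ yields
\[
\rho\big(E_f(u)-E_f(u_0)\big)
\ge\Big(2w_0-\sum_{j\ge3}w_j\varepsilon_j\Big)\beta.
\]
In view of Lemma~\ref{lem:holes}, we have proved the following criterion.

\begin{proposition} \label{prop:criterion}
Suppose $f$ has hole weights satisfying
\begin{equation} \label{eq:criterion}
\sum_{j\ge3}w_j\varepsilon_j<2w_0.
\end{equation}
Then $E_f(u)\ge E_f(u_0)$ for every configuration $u$, with equality if and
only if $u$ is the indicator function of a Preparata code.
\end{proposition}

Extended codes are handled by puncturing. Given a code
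$\C\subseteq\FF_2^{n+1}$ of size $N$, let $u^{(l)}$ be the configuration
obtained by deleting coordinate $l$ from every codeword, keeping
multiplicities. Then $\C$ is an extended Preparata code if and only if every
$u^{(l)}$ is the indicator function of a Preparata code. Let $\psi_k^+$ be
the analogue of $\psi_k$ in length $n+1$. A random $k$-set can be built by
choosing one element $l$ and then $k-1$ others, so
\begin{equation} \label{eq:puncture}
E_{\psi_k^+}(\C)=\frac{1}{n+1}\sum_{l=1}^{n+1}E_{\psi_{k-1}}(u^{(l)})
\end{equation}
for $1\le k\le n+1$.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
For $k\le3$ we have $E_{\psi_k}(u_0)=0\le E_{\psi_k}(u)$. It therefore
suffices to verify \eqref{eq:criterion} for $\psi_k$ with $4\le k\le m+2$,
since \eqref{eq:puncture} then gives the assertions in length $n+1$ as well.
Lemma~\ref{lem:weights-range} applies because $m+2\le r\le a+1$, and only
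indices $3\le j\le m-2$ contribute to the sum in \eqref{eq:criterion}. If
$m\le4$, the sum is empty. If $m\ge5$, then $n-j\ge0.99\cdot4^m$ for these
$j$. Since $4^{-2/3}<0.4$, we obtain
\[
\sum_{j=3}^{m-2}w_j\varepsilon_j
\le\frac{4w_0}{0.99^2}\sum_{i\ge2}0.4^i<1.1\,w_0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The hypothesis says that $s=\gamma/(1-\gamma)$ satisfies $ns\le m/5$. From
$n-j+1\ge n/j$ and $j\le3^{j/3}$, we get
\[
\varepsilon_j\le4n^{-2/3}(j4^j)^{2/3}\le4n^{-2/3}\cdot3.25^j.
\]
By Lemma~\ref{lem:weights-exp} and $e^{0.65}<2$,
\[
\sum_{j\ge3}w_j\varepsilon_j
\le\frac{4w_0}{n^{2/3}}\sum_{j\ge1}\frac{(3.25\,ns)^j}{j!}
<\frac{4w_0(r-1)}{(r^2-1)^{2/3}}.
\]
The last quantity is less than $2w_0$, because $8(r-1)<(r+1)^2$ for $r\ge4$.
Thus Proposition~\ref{prop:criterion} settles the case of length $n$.

For length $n+1$, use the expansions
\[
(1+s)^{n+1}\gamma^i=\sum_k\binom{n+1}{k}s^k\psi_k^+(i)
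\]
and $(1+t)^nf_t(i)=\sum_k\binom nk t^k\psi_k(i)$, where
$f_t(i)=(t/(1+t))^i$. Because
\[
\binom{n+1}{k}s^k=(n+1)\int_0^s\binom{n}{k-1}t^{k-1}\,dt
\]
for $k\ge1$, equation \eqref{eq:puncture} shows that
\[
E_f(\C)=\sum_{l=1}^{n+1}\int_0^s\frac{(1+t)^n}{(1+s)^{n+1}}
E_{f_t}(u^{(l)})\,dt.
\]
We have just shown that for $0<t\le s$, each integrand is minimized exactly
when $u^{(l)}$ is the indicator function of a Preparata code.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By linearity and \eqref{eq:puncture}, it suffices to prove the inequality for
$\psi_k$ and an arbitrary configuration $u$. We may assume $k\ge5$, since
otherwise $E_{\psi_k}(u_0)=0$. We claim that
\begin{equation} \label{eq:additive}
E_{\psi_k}(u)\ge E_{\psi_k}(u_0)-2^k\rho/n^2.
\end{equation}

Suppose first that $k\le a+1$. Evaluating \eqref{eq:decomp} at $y=n$ gives
$L(n)^2\sum_jw_j2^j\le2^k$, where $L(n)=n(n+1)/2$. By
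Proposition~\ref{prop:transfer}, \eqref{eq:Z}, and \eqref{eq:zbound},
\[
\rho\big(E_{\psi_k}(u_0)-E_{\psi_k}(u)\big)
\le\eta^2\sum_jw_j2^j\le\frac{2^k\rho^2}{n^2},
\]
as claimed.

Now suppose $k>a+1$. The term $\xi=0$ shows that
$Q_{\varphi_k}(u)\ge2^k\rho^2$, while Lemma~\ref{lem:distribution} gives
$Q_{\varphi_k}(u_0)\le2^k\rho^2+\rho\varphi_k(b)$. If $k>b$ then
$\varphi_k(b)=0$. Otherwise the factors $g_b(i)$ of $\varphi_k(b)$ lie in
$[0,1+1/r]$, and fewer than $r$ of them exceed $1$, so $\varphi_k(b)<3$.
Since $3\le2^k\rho/n^2$ for large $m$, we again obtain \eqref{eq:additive}.

Finally, Lemma~\ref{lem:distribution} shows that for large $m$,
\[
E_{\psi_k}(u_0)=\sum_{i\ge1}A_i\psi_k(i)
\ge\frac\rho2\sum_{i=5}^{n-5}\binom ki\ge\frac{2^k\rho}{100}.
\]
The last step holds because a binomial random variable with parameters $k$
and $1/2$ is at least $5$ with probability at least $1/32$, and exceeds $n-5$
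with probability $o(1)$. Together with \eqref{eq:additive}, this proves the
theorem.
\end{proof}

\section{Linear programming bounds} \label{sec:LP}

The linear programming bound for energy is the minimum of
$\sum_{i\ge1}A_if(i)$ over all real vectors of the form \eqref{eq:AB} that
satisfy
\[
A_i\ge0,\qquad B_y\ge0,\qquad A_0=B_n=1.
\]
We now confirm that it is too weak to prove our exact results.

\begin{proposition} \label{prop:gap}
For all sufficiently large $m$, the linear programming bound in length $n$
and size $N$ is strictly less than $E_f(u_0)$ in each of the following cases:
$f$ is completely monotonic of range at most $m+2$ with $f(5)>0$, or
$f(i)=\gamma^i$ with $0<\gamma<1$.
\end{proposition}

\begin{proof}
Let $y_0<y_1<\dots<y_5$ be the odd integers
\[
a-2,\quad a,\quad a+2,\quad c,\quad b-2,\quad b.
\]
Starting from the distribution in Lemma~\ref{lem:distribution}, subtract
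$t/\prod_{l\ne i}(y_i-y_l)$ from $B_{y_i}$ for each $i$, where $t>0$ is
small. The entries that decrease are $B_a$, $B_c$, and $B_b$, and they remain
positive. For any function $\Phi$, the sum $\sum_yB_y\Phi(y)$ decreases by
$t$ times the fifth divided difference of $\Phi$ at $y_0,\dots,y_5$.

In particular, $A_0,\dots,A_4$ do not change. Neither do $A_{n-4},\dots,A_n$,
because $n-y_i$ is even and $K_{n-j}(w)=(-1)^wK_j(w)$. The other $A_j$ are
positive by Lemma~\ref{lem:distribution}, so the new vector is feasible for
small $t$. Its energy is $\rho\sum_yB_y\Phi(y)-f(0)$, where $\Phi$ is the
transform of $f$. In both cases $\Phi^{(5)}>0$ on $[y_0,y_5]$, so the energy
has strictly decreased.
\end{proof}

When $m=2$, the nodes $a+2$, $c$, and $b-2$ coincide and the perturbation is
unavailable. This is consistent with the linear programming proofs for the
Nordstrom-Robinson code.

\section{Further questions and generalizations} \label{sec:further}

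The main remaining question is whether Preparata codes are universally
optimal. By Theorem~\ref{thm:all}, a long counterexample could improve on
them only by a relative amount $O(n^{-2})$. Our exact argument stops at
logarithmic range for a definite reason. A $j$-subcube contains about $2^j/n$
holes on average, and the inequality $t(t-1)\ge0$ says nothing useful once
this number is large. To go further, one must exclude configurations in which
negative charges screen the holes over long distances. We expect that this
will require more information about a hole function than is recorded in
Lemma~\ref{lem:holes}.

We have not optimized the constants in Theorems~\ref{thm:range}
and~\ref{thm:exp}. It would be more interesting to know whether the range can
be made a power of $n$.

It is also natural to ask about the shortened Preparata codes, and about the
Kerdock codes. Cohn and Zhao showed that universal optimality passes to
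formal duals when it is certified by linear programming
\cite[Proposition~9]{CZ14}. No such principle is available for our argument,
because we know of no counterpart to the congruence \eqref{eq:mod3} on the
Fourier side.

Finally, the reduction in Proposition~\ref{prop:transfer} derives the
optimality of one code from that of another, formed by its holes. We do not
know whether there are other pairs of codes related in this way, in Hamming
space or in other association schemes.

\end{document}
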